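\documentclass[twoside]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\Exc}{\mathcal{E}}
\let\leq\leqslant
\let\geq\geqslant
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title{Between a Quarter and Half a Bit:\\ The Worst-Case Loss of Scalar Quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1968, Gish and Pierce showed that, at high resolution, entropy-coded scalar quantization loses $0.2546$ bit with respect to the quadratic rate-distortion function. In 1985, Ziv showed that the loss is at most $0.755$ bit for every source and at every resolution. This left open whether either figure is the true worst case. We prove that neither is. The loss is always less than $0.499$ bit, which is below the half-bit guarantee of dithered lattice quantizers of arbitrarily large dimension. On the other hand, it exceeds $0.26$ bit for a nearly uniform density, so that the quarter-bit rule does not hold at all rates. Both results come from applying Gibbs' inequality to a continuous density sampled on a lattice. The normalizing sum is averaged out by dithering in the first case, and evaluated by the Poisson summation formula in the second. As an application, the same bounds hold for the worst-case price of causality in coding memoryless sources.
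\end{abstract}

\begin{IEEEkeywords}
Causal source coding, dithering, entropy-coded scalar quantization, Gibbs' inequality, Gish--Pierce bound, Poisson summation formula, rate-distortion function, Ziv's inequality.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{I}{n} the 1960s, Koshelev~\cite{Koshelev} and Gish and Pierce~\cite{GishPierce} determined what is lost by quantizing a source one sample at a time. For a regular density, the least entropy $r(D)$ of a scalar quantizer with mean squared error $D$ and the rate-distortion function $R(D)$ satisfy
\begin{equation}\label{GP}
\lim_{D\to0}\bigl(r(D)-R(D)\bigr)=\tfrac12\log_2\frac{\pi e}{6}=0.2546\ldots\text{ bit}.
\end{equation}
Rigorous versions under weak assumptions can be found in~\cite{GrayLinderLi,Koch}. Some twenty years later, Ziv~\cite{Ziv} used a dithered uniform quantizer to obtain
\begin{equation}\label{Ziv}
r(D)-R(D)\leq\tfrac12\log_2\frac{\pi e}{3}=0.7546\ldots\text{ bit}
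\end{equation}
for \emph{every} source and \emph{every} $D>0$.

To be precise, let $X$ be a real random variable of finite variance. A scalar quantizer is a measurable map $Q:\R\to\R$ with countable range. As in~\cite{Ziv}, it may depend on a random seed $S$, independent of $X$ and known to the decoder. Thus
\begin{align}
r(D)&\triangleq\inf\bigl\{H(Q_S(X)|S):\E(X-Q_S(X))^2\leq D\bigr\},\\
R(D)&\triangleq\inf\bigl\{I(X;Y):\E(X-Y)^2\leq D\bigr\}.
\end{align}
The seed merely allows time sharing, and makes $r$ convex. Without it, a fair binary source would lose almost one bit for trivial reasons. How large can the loss be, that is, what is
\begin{equation}
\Gamma\triangleq\sup_{X}\,\sup_{D>0}\,\bigl(r(D)-R(D)\bigr)\,?
\end{equation}

By~\eqref{GP} and~\eqref{Ziv}, $\Gamma$ lies between about a quarter and about three quarters of a bit. The available evidence has pointed to the lower end. The quarter bit is a valid bound at all rates for Gaussian sources~\cite{ZamirFeder96}. Computations for the usual densities give losses that stay below $0.3$ bit and are smaller at low rates~\cite{Farvardin}; see also the survey~\cite{GrayNeuhoff}. The figure~\eqref{GP} is sometimes quoted as a bound for memoryless sources with no restriction on the resolution (e.g., in the introduction of~\cite{Derpich}). We know of no proof of this \emph{quarter-bit rule}, and of no earlier counterexample.

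At the upper end, Zamir and Feder~\cite{ZamirFeder92} sharpened the constant in~\eqref{Ziv} to the capacity of a uniform noise channel at unit signal-to-noise ratio. That capacity is at least $1/\sqrt3>0.577$ bit, as an antipodal input shows. For lattice quantizers, the analog of~\eqref{Ziv} exceeds half a bit per sample in every dimension, and tends to half a bit only as the dimension goes to infinity~\cite{Ziv,ZamirFeder92,KontoZamir}.

This paper shows that neither end is the answer (Theorems~\ref{thm-half} and~\ref{thm-lower} below):
\begin{equation}\label{main}
\boxed{\;0.26\text{ bit}<\Gamma<0.499\text{ bit}.\;}
\end{equation}
Hence the quarter-bit rule is false, and half a bit is always enough in dimension one. The exact value of $\Gamma$ is not determined here. The quantizer behind the upper bound depends on the source. If Ziv's universal encoder is kept and only the decoder is changed, the loss still drops to
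\begin{equation}
\tfrac12\log_2\frac{4\pi\sqrt e}{9}=0.6014\ldots\text{ bit}
\end{equation}
for every source and every step size (Theorem~\ref{thm-universal} below).

The method comes from Rioul's study~\cite{Rioul} of Massey's inequality~\cite{Massey}. There, a discrete entropy is bounded either by adding a uniform dither, or by applying Gibbs' inequality to a continuous density sampled on the integers. The second technique produces a normalizing sum, whose deviation from $1$ is computed by the Poisson summation formula. We use this sum in two opposite ways. When the lattice is shifted at random, the deviation averages out, and one is free to choose the density; this gives the upper bound. When the lattice is held fixed, the first harmonic of the deviation is a small periodic term. A source with a matching ripple lowers its rate-distortion function through this term, while no scalar quantizer can gain as much; this gives the lower bound.

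Section~\ref{sec-general} sets up the general approach. Section~\ref{sec-upper} derives the two inequalities of the Ziv type, and Section~\ref{sec-lower} constructs the counterexample. Section~\ref{sec-causal} applies the results to causal coding, and Section~\ref{sec-conclusion} concludes. Two elementary verifications are left to the appendices. From now on, entropies are in nats unless bits are specified.

\section{General Approach to the Rate Loss}\label{sec-general}

\subsection{Lagrangian Equivalence}

By scaling the source, one may fix the slope of the trade-off between rate and distortion. Define
\begin{align}
\Lag(X)&\triangleq\inf_Q\bigl\{H(Q(X))+\tfrac12\E(X-Q(X))^2\bigr\},\\
\Lag_0(X)&\triangleq\inf_{Y}\bigl\{I(X;Y)+\tfrac12\E(X-Y)^2\bigr\}.
\end{align}
A seed does not lower $\Lag(X)$, since the cost of a randomized quantizer is an average of costs of deterministic ones. The next two lemmas are standard (see~\cite{Chou,Csiszar}).

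\begin{lemma}\label{lem-lagrange}
$\Gamma=\sup_X\{\Lag(X)-\Lag_0(X)\}$.
\end{lemma}
\begin{proof}
Let $\Gamma'$ be the right-hand side. Since $\Lag(X)=\inf_D\{r(D)+D/2\}$ and $\Lag_0(X)=\inf_D\{R(D)+D/2\}$, we have $0\leq\Gamma'\leq\Gamma$. Conversely, $r$ is finite, convex and nonincreasing on $(0,\infty)$, and vanishes for large $D$. If $r(D_0)>0$, it has a supporting line at $D_0$ of slope $-\lambda<0$. Then
\begin{align*}
r(D_0)+\lambda D_0&=\Lag(\sqrt{2\lambda}\,X)\leq\Lag_0(\sqrt{2\lambda}\,X)+\Gamma'\\
&\leq R(D_0)+\lambda D_0+\Gamma',
\end{align*}
so that $\Gamma\leq\Gamma'$.
\end{proof}

To a probability measure $\nu$ on $\R$ we associate
\begin{equation}\label{g}
g(x)\triangleq\int e^{-(x-y)^2/2}\,\nu(\mathrm{d}y).
\end{equation}

\begin{lemma}\label{lem-gibbs}
$\Lag_0(X)=\inf_\nu\E[-\ln g(X)]$, where $\nu$ may be restricted to have compact support.
\end{lemma}
\begin{proof}
Let $\nu_x(\mathrm{d}y)=e^{-(x-y)^2/2}\nu(\mathrm{d}y)/g(x)$, and let $\mathsf{D}$ denote relative entropy. For any $P_{Y|X}$ and $\nu$,
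\begin{multline*}
\E\,\mathsf{D}(P_{Y|X}\|\nu)+\tfrac12\E(X-Y)^2\\
=\E[-\ln g(X)]+\E\,\mathsf{D}(P_{Y|X}\|\nu_X).
\end{multline*}
Minimizing over $\nu$ and $P_{Y|X}$ in both orders gives the formula. If the integral in~\eqref{g} is restricted to $[-k,k]$, then $-\ln g(x)$ is replaced by a function which is $O(1+x^2)$ for large $k$ and decreases to $-\ln g(x)$ as $k\to\infty$. Renormalizing $\nu$ only lowers this function. The last assertion follows by dominated convergence.
\end{proof}

\subsection{Gibbs' Inequality on a Dithered Lattice}

Throughout, $U$ is uniform on $(-a,a)$ and independent of $X$. Let $\phi:\R\to\R$ be measurable, let the seed $S$ be uniform on $(0,2a)$, and let $W$ be the unique point of the lattice $S+2a\Z$ in $[\phi(X)-a,\phi(X)+a)$. Given $X$, the difference $W-\phi(X)$ is uniform. Therefore $(X,W)$ has the law of $(X,\phi(X)+U)$. This is the subtractive dither of~\cite{Ziv,ZamirFeder92}, applied to $\phi(X)$.

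\begin{proposition}\label{prop-dither}
For any positive probability density $q$ such that $\ln q(W)$ is integrable,
\begin{equation}\label{dither}
H(W|S)\leq\E\ln\frac{1}{2a\,q(W)}.
\end{equation}
\end{proposition}
\begin{proof}
Given $S=s$, apply Gibbs' inequality to the distribution $2a\,q(w)/Z(s)$ on $s+2a\Z$, where $Z(s)=2a\sum_kq(s+2ak)$, as in~\cite[Thm.~5]{Rioul}. This gives~\eqref{dither} with the additional term $\E\ln Z(S)$, which is at most $\ln\E Z(S)=0$.
\end{proof}

Fix a compactly supported $\nu$, and numbers $\tau\in(0,1)$ and $\beta=1-\tau$. We take
\begin{equation}\label{q}
q(w)=\sqrt{\frac{\tau}{2\pi}}\int e^{-\tau(w-y)^2/2}\,\nu(\mathrm{d}y).
\end{equation}
For a decoder $\hat x:\R\to\R$, define the \emph{excess cost} of encoding $x$ with a dither centered at $w$ by
\begin{equation}\label{excess}
\Exc(x,w)\triangleq\E\Bigl[\ln\frac{g(x)}{2a\,q(w+U)}+\tfrac12\bigl(x-\hat x(w+U)\bigr)^2\Bigr].
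\end{equation}
By Proposition~\ref{prop-dither},
\begin{multline}\label{reduction}
H(W|S)+\tfrac12\E\bigl(X-\hat x(W)\bigr)^2\\
\leq\E[-\ln g(X)]+\sup_x\Exc\bigl(x,\phi(x)\bigr).
\end{multline}
In view of Lemmas~\ref{lem-lagrange} and~\ref{lem-gibbs}, it remains to bound the supremum independently of $\nu$. The source no longer appears in this problem.

\subsection{An Inequality for the Excess Cost}

Let $\psi(t)=\ln g(t)+t^2/2$. The measure $\nu_t$ in the proof of Lemma~\ref{lem-gibbs} is $e^{ty-y^2/2-\psi(t)}\nu(\mathrm{d}y)$. Its mean is
\begin{equation}
m(t)\triangleq\psi'(t),
\end{equation}
and its variance is $m'(t)$. In particular, $m$ is smooth, bounded and nondecreasing. Our decoders will be built from $m(w)$ and $w$ in a way that commutes with translations of $\nu$. It is therefore enough to bound $\Exc(x,0)$.

Call a function $u$ on $[-a,a]$ \emph{admissible} if it is nondecreasing and piecewise $C^1$ (finitely many jumps are allowed), if $u(\pm a)=\pm a$, and if $u(-t)=-u(t)$ at points of continuity. Set $T=\inf\{t:u(t)\geq U\}$. For almost every $t$, the events $\{T>t\}$ and $\{U>u(t)\}$ coincide almost surely. Thus $T$ is symmetric, and its law is $u'(t)\dd t/(2a)$ plus possible atoms. Define
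\begin{equation}\label{K}
K(t)\triangleq\frac{\tau\bigl(a^2-u(t)^2\bigr)-2|t|\bigl(a-|u(t)|\bigr)+\beta u'(t)}{4a}.
\end{equation}

\begin{proposition}\label{prop-excess}
Let $u$ be admissible and $\bar x=\E\,\hat x(U)$. For every $x\in\R$,
\begin{align}
\Exc(x,0)\leq{}&\tfrac12\ln\frac{\pi}{2a^2\tau}+\frac{\tau a^2}{6}+\tfrac12\E\,\hat x(U)^2-\frac\beta2\E\,m(T)^2\notag\\
&-\int_{-a}^aK\dd m-\int_0^xt\dd m(t)+x\bigl(m(x)-\bar x\bigr).\label{master}
\end{align}
\end{proposition}
\begin{proof}
Let $J(t)=t\,m(t)-\psi(t)$, so that $J'(t)=t\,m'(t)$. For all $w$ and $t$,
\[
q(w)=\sqrt{\frac{\tau}{2\pi}}\;e^{-\tau w^2/2+\psi(t)}\int e^{(\tau w-t)y+\beta y^2/2}\,\nu_t(\mathrm{d}y).
\]
Jensen's inequality gives
\begin{multline}\label{jensen}
\ln q(w)\geq\tfrac12\ln\frac{\tau}{2\pi}-\frac{\tau w^2}{2}+\tau w\,m(t)-J(t)\\
+\frac\beta2\bigl(m(t)^2+m'(t)\bigr).
\end{multline}
We take $(w,t)=(U,T)$ and average. By Fubini's theorem,
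\begin{align}
\E[U\,m(T)]&=\int_{-a}^a\frac{a^2-u(t)^2}{4a}\dd m(t),\label{ibp}\\
\E J(T)-J(0)&=\int_{-a}^a|t|\,\frac{a-|u(t)|}{2a}\dd m(t).\notag
\end{align}
Since $m'\geq0$, we also have $\E\,m'(T)\geq\int_{-a}^a\frac{u'}{2a}\dd m$. The remaining terms of~\eqref{excess} are
\begin{multline*}
\ln g(x)+\tfrac12\E\bigl(x-\hat x(U)\bigr)^2\\
=x\bigl(m(x)-\bar x\bigr)-J(x)+\tfrac12\E\,\hat x(U)^2.
\end{multline*}
Adding up, with $J(x)-J(0)=\int_0^xt\dd m(t)$, gives~\eqref{master}.
\end{proof}

\begin{remark}
The last term in~\eqref{master} vanishes in two situations. Either $x=0$, which means that the dither is centered at the source value, or $\bar x=m(x)$, which means that the average reproduction equals the mean of $\nu_x$. They lead to the two theorems of the next section.
\end{remark}

\section{Inequalities of the Ziv Type}\label{sec-upper}

\subsection{Inequality for the Universal Encoder}

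Ziv's decoder outputs $W$ itself. We first move it halfway toward $m(W)$.

\begin{theorem}\label{thm-universal}
Let $W$ be the output of the dithered uniform quantizer ($\phi(x)=x$) with any step size, and let $D=\E(X-\E[X|W])^2$. For every $X$ of finite variance,
\begin{equation}\label{universal}
H(W|S)\leq R(D)+\tfrac12\ln\frac{4\pi}{9}+\frac14.
\end{equation}
The loss is less than $0.602$ bit.
\end{theorem}
\begin{proof}
By scaling, assume that $a^2=3/2$. Take $\tau=3/4$, $\beta=1/4$, $\hat x(w)=(w+m(w))/2$ and $u(t)=t$, so that $T=U$. By~\eqref{ibp},
\begin{equation}\label{square}
\tfrac18\E\bigl(U+m(U)\bigr)^2=\frac{a^2}{24}+\int_{-a}^a\frac{a^2-t^2}{16a}\dd m+\tfrac18\E\,m(U)^2.
\end{equation}
The left-hand side is $\frac12\E\,\hat x(U)^2$, and the last term cancels in~\eqref{master}. Moreover,
\[
K(t)-\frac{a^2-t^2}{16a}=\frac{3}{8a}\Bigl(|t|-\frac{2a}{3}\Bigr)^2\geq0.
\]
Hence $\Exc(0,0)\leq C_1\triangleq\frac12\ln\frac{4\pi}9+\frac14$. By translation, $\Exc(x,x)\leq C_1$ for all $x$. The conditional mean is at least as good a decoder as $\hat x$, so~\eqref{reduction} gives $H(W|S)+D/2\leq\E[-\ln g(X)]+C_1$ for every $\nu$. By Lemma~\ref{lem-gibbs}, the infimum of the right-hand side is $\Lag_0(X)+C_1\leq R(D)+D/2+C_1$.
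\end{proof}

\subsection{Improved Inequality for a Companded Encoder}

The step size in the preceding proof was limited by the sign of the kernel near $|t|=2a/3$. A better choice of $u$ moves some of the mass of $T$ to that region, and allows a larger step. In this subsection,
\begin{equation}\label{parameters}
a=1.48,\qquad\tau=0.74,\qquad\beta=0.26.
\end{equation}
For an admissible $u$, define the even and odd functions
\begin{equation}
K_0(t)\triangleq K(t)-\frac{a^2-t^2}{16a},\qquad b(t)\triangleq\beta\,\frac{t-u(t)}{2a}.
\end{equation}
We write $y_+=\max(y,0)$ and $y_-=\max(-y,0)$.

\begin{lemma}\label{lem-u}
There is an admissible $u$ such that, for almost every $t\in(0,a)$,
\begin{equation}\label{conditions}
K_0(t)\geq3a\,b(t)_-\qquad\text{and}\qquad b(t)\leq0.04.
\end{equation}
\end{lemma}
\begin{proof}
See Appendix~\ref{app-u}.
\end{proof}

\begin{theorem}[Half a Bit Is Enough]\label{thm-half}
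For every $X$ of finite variance and every $D>0$,
\begin{equation}
r(D)-R(D)\leq C_2\triangleq\tfrac12\ln\frac{\pi}{2a^2\tau}+\Bigl(\tau+\frac14\Bigr)\frac{a^2}{6},
\end{equation}
where $C_2=0.34571\ldots$ nat $=0.4987\ldots$ bit.
\end{theorem}

\begin{proof}
Fix a compactly supported $\nu$. Let $\hat x(w)$ be the point of $[w-a,w+a]$ closest to $(w+m(w))/2$. This function is continuous and strictly increasing, and $|\hat x(w)-w|\leq a$. Therefore $w\mapsto\E\,\hat x(w+U)$ is an increasing bijection of $\R$, and the equation
\begin{equation}\label{compander}
\E\,\hat x\bigl(\phi(x)+U\bigr)=m(x)
\end{equation}
defines a nondecreasing function $\phi$. By~\eqref{reduction} and Lemmas~\ref{lem-lagrange} and~\ref{lem-gibbs}, it suffices to prove that $\Exc(x,\phi(x))\leq C_2$ for every $x$. Translating $x$ and $\nu$ together, we may assume that $\phi(x)=0$. Then $m(x)=\bar x$ and $|\bar x|\leq a$.

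Let $n(t)$ be the point of $[-3a,3a]$ closest to $m(t)$. It is nondecreasing and Lipschitz, with $0\leq\mathrm{d}n\leq\mathrm{d}m$, $n^2\leq m^2$ and $n(x)=\bar x$. For $|w|\leq a$, the number $2\hat x(w)-w$ is the projection of $n(w)$ on the interval $[w-2a,w+2a]$. This interval contains both $-w$ and $0$, so that
\begin{equation}\label{clip}
|2\hat x(w)|\leq|w+n(w)|,\qquad|2\hat x(w)-w|\leq|n(w)|.
\end{equation}
The second inequality implies
\begin{equation}\label{xbar}
4\bar x^2\leq\E\,n(U)^2.
\end{equation}

Apply Proposition~\ref{prop-excess} with $u$ as in Lemma~\ref{lem-u}. Since $K\geq K_0\geq0$, replacing $m$ by $n$ in the three negative terms of~\eqref{master} can only increase the bound. By~\eqref{clip}, $\frac12\E\,\hat x(U)^2$ is at most the expression~\eqref{square} with $n$ in place of $m$. Finally, $\P(T>t)-\P(U>t)=(t-u(t))/(2a)$ gives
\[
\frac\beta2\bigl(\E\,n(T)^2-\E\,n(U)^2\bigr)=\int_{-a}^ab\,n\dd n.
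\]
As $\frac\beta2-\frac18=\frac1{200}$, we obtain
\begin{equation}\label{almost}
\Exc(x,0)\leq C_2-\frac{\E\,n(U)^2}{200}-\int_{-a}^aF\dd n,
\end{equation}
where
\[
F(t)=K_0(t)+|t|\,\mathbf{1}_I(t)+b(t)\,n(t)
\]
and $I$ is the interval between $0$ and $x$.

For $t\in(0,a)$ there are three cases.
\begin{itemize}
\item If $b(t)\leq0$, then $F(t)\geq K_0(t)-3a\,b(t)_-\geq0$.
\item If $b(t)>0$ and $t<x$, then $t\in I$. Since $u(t)\geq0$, we have $3a\,b(t)\leq\frac32\beta t\leq t$, and again $F(t)\geq0$.
\item If $b(t)>0$ and $t\geq x$, then $F(t)\geq-0.04\,n(t)_-$ and $n(t)\geq n(x)=\bar x$.
\end{itemize}
Changing variables to $y=n(t)$ in the last case,
\[
\int_0^aF\dd n\geq-0.04\int_{\bar x}^{\infty}y_-\dd y=-0.02\,(\bar x_-)^2.
\]
The symmetric argument gives $\int_{-a}^0F\dd n\geq-0.02\,(\bar x_+)^2$. By~\eqref{xbar}, the total is at least $-0.02\,\bar x^2\geq-\E\,n(U)^2/200$. Thus~\eqref{almost} yields $\Exc(x,0)\leq C_2$.
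\end{proof}

\begin{example}
If $\nu=\delta_0$, then $m=0$, $\phi=0$ and $\hat x(U)=U/2$, so that $\Exc(x,0)=C_2$ for every $x$. Hence $C_2$ is the exact worst case of the excess cost for this construction. It is only an upper bound on the actual loss: here $W$ is a function of the seed, and $H(W|S)=0$.
\end{example}

\begin{remark}
Decoders that shrink the output of a dithered quantizer are familiar in their linear form, the post-filter of~\cite{ZamirFeder96}. A linear filter uses only the second moments of the source. The function $m$ instead carries the local structure of a good reproduction law $\nu$.
\end{remark}

\section{A Counterexample to the Quarter-Bit Rule}\label{sec-lower}

Let $\omega=\sqrt6$, $d=2\pi/\omega$, and
\begin{equation}
\rho(x)\triangleq1+\tfrac15\cos\omega x.
\end{equation}
For an integer $M\geq1$, let $\ell=Md$ and let $X_M$ have density $\rho(x)/\ell$ on $[0,\ell]$.

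\begin{theorem}[A Quarter of a Bit Is Not Enough]\label{thm-lower}
\begin{equation}\label{lower}
\liminf_{M\to\infty}\bigl(\Lag(X_M)-\Lag_0(X_M)\bigr)\geq\tfrac12\ln\frac{\pi e}{6}+0.0039.
\end{equation}
Consequently, for every large $M$ there is a $D>0$ at which $r(D)-R(D)>0.26$ bit for the source $X_M$.
\end{theorem}

Inequality~\eqref{lower} is obtained by subtracting the bounds of Propositions~\ref{prop-rd} and~\ref{prop-sq} below. Its right-hand side exceeds $0.1803$, whereas $0.26\ln2<0.1803$. The last assertion follows by choosing $D$ such that $R(D)+D/2$ is close to $\Lag_0(X_M)$.

\subsection{First Harmonic of the Poisson Sum}

\begin{proposition}\label{prop-rd}
As $M\to\infty$,
\begin{equation}
\Lag_0(X_M)\leq\ln\ell-\tfrac12\ln2\pi-0.0072+o(1).
\end{equation}
\end{proposition}
\begin{proof}
Let $\nu$ be uniform on $\{0,d,\ldots,Md\}$. By the Poisson summation formula,
\begin{align*}
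\vartheta(x)&\triangleq\frac{d}{\sqrt{2\pi}}\sum_{k\in\Z}e^{-(x-kd)^2/2}\\
&=1+2\sum_{k\geq1}e^{-3k^2}\cos k\omega x.
\end{align*}
On $[0,\ell]$, the function $(M+1)d\,g(x)/\sqrt{2\pi}$ is bounded below by a positive constant. It differs from $\vartheta(x)$ by $O(e^{-s^2/2})$, where $s=\min(x,\ell-x)$. Writing $\langle\cdot\rangle$ for the average over a period, Lemma~\ref{lem-gibbs} gives
\[
\Lag_0(X_M)\leq\ln\ell-\tfrac12\ln2\pi-\langle\rho\ln\vartheta\rangle+O(1/M).
\]
Let $y=\vartheta-1$. Then $|y|<0.1$, so that $\ln(1+y)\geq y-0.54\,y^2$. Also $|y-2e^{-3}\cos\omega x|<1.3\cdot10^{-5}$. It follows that
\[
\langle\rho y\rangle=\tfrac15e^{-3}>0.00995,\quad\langle\rho y^2\rangle\leq2e^{-6}+3\cdot10^{-6}<0.00497.
\]
Hence $\langle\rho\ln\vartheta\rangle>0.0072$.
\end{proof}

\subsection{Converse for All Scalar Quantizers}

For an interval $I$, let $\rho_I=\int_I\rho$, and define its cost by
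\begin{equation}
c(I)\triangleq-\rho_I\ln\rho_I+\tfrac12\min_y\int_I(x-y)^2\rho(x)\dd x.
\end{equation}

\begin{lemma}\label{lem-cell}
There is a constant $c_1$ such that, for every bounded interval $I$ of positive length $|I|$,
\begin{equation}
c(I)\geq\Bigl(\tfrac12\ln\frac{e}{12}-0.0033\Bigr)|I|+c_1\int_I(\rho-1).
\end{equation}
\end{lemma}
\begin{proof}
See Appendix~\ref{app-cell}.
\end{proof}

\begin{proposition}\label{prop-sq}
For every $M\geq1$,
\begin{equation}
\Lag(X_M)\geq\ln\ell+\tfrac12\ln\frac{e}{12}-0.0033.
\end{equation}
\end{proposition}
\begin{proof}
We first reduce to interval cells, as in~\cite{Chou,GyorgyLinder}. Let a quantizer take the values $y_k$ with probabilities $p_k>0$. Reassign each $x$ to the first index that minimizes $\frac12(x-y_k)^2-\ln p_k$. The minimum is attained because $\sum p_k=1$. By Gibbs' inequality, the Lagrangian cost does not increase. The new cells are intervals, since the difference of two such functions of $x$ is affine.

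These countably many intervals partition $[0,\ell]$, and the cost of the quantizer is at least $\ln\ell+\frac1\ell\sum_Ic(I)$. Now sum the bound of Lemma~\ref{lem-cell} over the cells, and use $\int_0^\ell(\rho-1)=0$.
\end{proof}

\begin{remark}
The mechanism can be described informally as follows. A ripple of amplitude $\varepsilon$ lowers the upper bound on $\Lag_0$ to first order in $\varepsilon$. A scalar quantizer prefers cells of length $\sqrt{12}$, which is about $1.35$ periods. Such cells do not stay in phase with the ripple, and the quantizer gains only to second order.
\end{remark}

\begin{remark}
The rates involved in Theorem~\ref{thm-lower} are of order $\ln M$, hence arbitrarily large, and the density of $X_M$ is within $20\%$ of the uniform one. There is no conflict with~\eqref{GP}, in which the source is fixed before $D$ tends to zero.
\end{remark}

\section{Application to Causal Coding}\label{sec-causal}

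A source code is causal if each reproduction symbol depends only on present and past source symbols. Neuhoff and Gilbert~\cite{NeuhoffGilbert} proved that, for an i.i.d.\ source, the least rate of causal codes at a given distortion is achieved by time sharing between entropy-coded scalar quantizers. It is therefore equal to $r(D)$, and Theorems~\ref{thm-half} and~\ref{thm-lower} give the following.

\begin{corollary}
Under squared error, causality costs less than $0.499$ bit per sample for every i.i.d.\ source of finite variance, at every positive distortion. It costs more than $0.26$ bit for some i.i.d.\ source with a bounded density.
\end{corollary}

\begin{remark}
The upper bound extends to independent components with different laws, because their joint rate-distortion function is the least sum of the individual ones over all allocations of the distortion. Ziv's inequality also covers dependent components with joint entropy coding. We make no claim in that setting.
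\end{remark}

\section{Conclusion}\label{sec-conclusion}

Neither of the two classical constants of scalar quantization is its worst-case loss. Gibbs' inequality on a dithered lattice, combined with a nonlinear decoder and a compander, brings the general bound from about three quarters of a bit to less than half a bit. The first harmonic of the Poisson sum on a fixed lattice shows that the Gish--Pierce constant can be exceeded.

The value of $\Gamma$ remains open, and we do not expect either bound in~\eqref{main} to be sharp. Our encoder places its thresholds at random, so a natural next step is to let them align with the gaps of the reproduction law. One may also ask whether the quarter-bit rule holds at all rates for log-concave densities, a class to which the counterexample does not belong.

\appendices

\section{Proof of Lemma~\ref{lem-u}}\label{app-u}

For $0\leq t\leq a$, write $u(t)=(t-\eta(t))/\tau$, and extend $u$ as an odd function. It is admissible if $\eta(0)=0$, $\eta(a)=\beta a$, $\eta'\leq1$, and all jumps of $\eta$ are downward. Substituting in~\eqref{K} gives
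\[
4a\tau K_0=P-\beta\eta'-\eta^2,\qquad4a\tau\,b=2\beta(\eta-\beta t),
\]
where
\begin{align*}
P(t)&=\beta+(t-\tau a)^2-\tfrac\tau4(a^2-t^2)\\
&=1.185\,t^2-2.1904\,t+1.05423904.
\end{align*}
Since $6a\beta=2.3088$ and $0.32\,\beta/(2a\tau)<0.04$, the conditions~\eqref{conditions} follow from
\begin{gather}
G\triangleq P-0.26\,\eta'-\eta^2-2.3088\,(\eta-0.26\,t)_-\geq0,\label{G}\\
\eta-0.26\,t\leq0.32.\label{G2}
\end{gather}
We define $\eta$ in three pieces.

\paragraph{For $0\leq t<0.37$}
Let $\eta(t)=t$. Then~\eqref{G2} holds, and $G=0.185\,t^2-2.1904\,t+0.79423904$ is decreasing, with $G(0.37)>0.009$.

\paragraph{For $0.37\leq t<1.17$}
With $z=t-0.82\in[-0.45,0.35)$, let
\[
\eta=0.375-0.33z+1.35z^3-0.85z^4.
\]
We have $\eta(0.37)=0.3656\ldots<0.37$, $\eta(1.17^-)=0.3046\ldots>0.26\cdot1.17$, and $\eta'<0.8$. Next,
\[
\eta-0.26\,t=0.1618-0.59z+1.35z^3-0.85z^4.
\]
This is decreasing for $z\in[0,0.35]$, hence lies in $(0,0.1618]$ there. For $z\in[-0.45,0]$ it is at least $0.1618$, and at most $0.1618+\max_{y\geq0}(0.59y-1.35y^3)<0.32$. So~\eqref{G2} holds, and the last term of~\eqref{G} vanishes. Expanding,
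\begin{multline*}
G=0.00008004+0.0005z+0.0231z^2-0.1285z^3\\
+z^4\bigl(1.5285-0.561z-1.8225z^2+2.295z^3-0.7225z^4\bigr).
\end{multline*}
For $|z|\leq0.45$, the last parenthesis exceeds $0.66$ by the triangle inequality. Therefore
\begin{multline*}
G\geq(0.00008+0.0005z+0.001z^2)\\
+z^2(0.0221-0.1285z+0.66z^2)>0,
\end{multline*}
since both quadratics have negative discriminant.

\paragraph{For $1.17\leq t\leq1.48$}
With $z=1.48-t\in[0,0.31]$, let $\delta=0.8z(0.31-z)$ and $\eta=0.26\,t-\delta$. The jump at $1.17$ is downward, $\eta(a)=\beta a$, $\eta'\leq0.508$, and~\eqref{G2} holds. Here
\begin{multline*}
G=0.1924-1.117104z+1.1174z^2-0.208(0.31-2z)\\
-\delta\,(1.5392+0.52z+\delta).
\end{multline*}
The last parenthesis is increasing in $z$, hence at most $1.7004$. Thus
\[
G\geq0.12792-1.1228032z+2.47772z^2>0,
\]
the discriminant being less than $-0.007$. \hfill$\square$

\section{Proof of Lemma~\ref{lem-cell}}\label{app-cell}

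Let $I=[w-h,w+h]$, and set
\begin{gather*}
\theta=\omega h,\qquad j=\frac{\sin\theta}{\theta},\qquad k=j-\cos\theta,\\
C=\cos\omega w,\qquad\mu=\frac{jC}{5}.
\end{gather*}
The averages over $I$ of $\rho$, $(x-w)\rho$ and $(x-w)^2\rho$ are, respectively,
\[
1+\mu,\qquad-\frac{k\sin\omega w}{5\omega},\qquad\frac{h^2}{3}+\frac C5\Bigl(h^2j-\frac k3\Bigr).
\]
Substituting in the definition of $c(I)$, with $h^2=\theta^2/6$,
\begin{equation}\label{cell}
\frac{c(I)}{|I|}=\tfrac12\ln\frac e{12}+c_1\mu+A(\theta)+\frac{C}{30}B(\theta)-\Omega,
\end{equation}
where $c_1=\frac12\ln\frac32-\frac34$ and
\begin{align*}
A(\theta)&=\tfrac12\Bigl(\frac{\theta^2}{18}-1-\ln\frac{\theta^2}{18}\Bigr),\\
B(\theta)&=N(\theta)\sin\theta+\cos\theta,\qquad N(\theta)=\frac\theta2-\frac{6\ln\theta+2.5}{\theta},\\
\Omega&=(1+\mu)\ln(1+\mu)-\mu+\frac{(1-C^2)k^2}{300(1+\mu)}.
\end{align*}
Since $|I|\mu=\int_I(\rho-1)$, it suffices to prove that
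\begin{equation}\label{goal}
\frac{|B|}{30}+\Omega-A\leq0.0033\qquad\text{for all }\theta>0.
\end{equation}

Taylor's formula gives $(1+\mu)\ln(1+\mu)-\mu\leq\frac{\mu^2}{2(1-|\mu|)}$, so that
\begin{equation}\label{Omega}
\Omega\leq\frac{\max(j^2,\,k^2/6)}{50-10|j|}.
\end{equation}
Hence $\Omega\leq0.025$ always. For $\theta\geq2$ we have $|j|\leq\frac12$ and $k^2\leq1+\theta^{-2}$, so $\Omega<0.006$. The function $A$ is convex, with minimum $0$ at $\theta_0=\sqrt{18}$ and $A''=\frac1{18}+\theta^{-2}$. Finally,
\[
N'=\frac12+\frac{6\ln\theta-3.5}{\theta^2},\qquad N''=\frac{13-12\ln\theta}{\theta^3}.
\]
Thus $0<2N'-1<0.69$ for $\theta\geq2$, and $-0.06\leq N''\leq0$ for $\theta\geq3$.

\paragraph{For $\theta\leq2$}
The function $\theta N(\theta)$ is decreasing, and lies between $-4.66$ and $6\ln(2/\theta)$. So $|B|\leq5.66+6\ln(2/\theta)$, while $A\geq0.25+\ln(2/\theta)$. The left-hand side of~\eqref{goal} is negative.

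\paragraph{For $2\leq\theta\leq3$}
Here $-2.33\leq N<0$, so $|B|\leq\sqrt{1+N^2}<2.54$, while $A\geq A(3)>0.096$. The left-hand side is again negative.

\paragraph{For $\theta\geq5.5$}
Here $0<N\leq0.44+0.85(\theta-5.5)$ and $|B|\leq1+N$, while $A\geq0.08+0.12(\theta-5.5)$. The same conclusion holds.

\paragraph{For $3\leq\theta\leq5.5$}
Let $z=\theta-\theta_0$. Direct evaluation gives
\[
|B(\theta_0)|<0.0037,\quad|B'(\theta_0)|<0.422,\quad|k(\theta_0)|<0.243.
\]
On this range $|j|\leq0.22$, and $k'=(1-\theta^{-2})\sin\theta+\theta^{-1}\cos\theta$ satisfies $|k'|\leq1$. Therefore
\[
\frac{k^2}{6}\leq\frac{(0.243+|z|)^2}{6}\leq0.22^2+0.21z^2,
\]
and~\eqref{Omega} gives $\Omega\leq0.00102+0.0044z^2$. Next,
\[
B''=(N''-N)\sin\theta+(2N'-1)\cos\theta,
\]
where $N$ increases through the values $N(3)=-1.530\ldots$, $N(\theta_0)=-0.511\ldots$ and $N(5.5)=0.435\ldots$. For $z\leq0$, this gives $|B''|\leq1.68$, and we have $A\geq z^2/18$. For $z\geq0$, it gives $|B''|\leq0.87$, and we have $A\geq0.0443z^2$. In both cases, Taylor's formula for $B$ shows that
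\[
\frac{|B|}{30}+\Omega-A\leq0.00115+0.01407|z|-0.0231z^2<0.0033.
\]
This proves~\eqref{goal}. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{Koshelev} V.~N. Koshelev, ``Quantization with minimal entropy,'' \emph{Probl. Peredachi Inf.}, no.~14, pp. 151--156, 1963.
\bibitem{GishPierce} H.~Gish and J.~N. Pierce, ``Asymptotically efficient quantizing,'' \emph{IEEE Trans. Inf. Theory}, vol.~14, no.~5, pp. 676--683, 1968.
\bibitem{GrayLinderLi} R.~M. Gray, T.~Linder, and J.~Li, ``A Lagrangian formulation of Zador's entropy-constrained quantization theorem,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, no.~3, pp. 695--707, 2002.
\bibitem{Koch} T.~Koch and G.~Vazquez-Vilar, ``Converse bounds for entropy-constrained quantization via a variational entropy inequality,'' arXiv:1507.08349.
\bibitem{Ziv} J.~Ziv, ``On universal quantization,'' \emph{IEEE Trans. Inf. Theory}, vol.~31, no.~3, pp. 344--347, 1985.
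\bibitem{ZamirFeder96} R.~Zamir and M.~Feder, ``Information rates of pre/post-filtered dithered quantizers,'' \emph{IEEE Trans. Inf. Theory}, vol.~42, no.~5, pp. 1340--1353, 1996.
\bibitem{Farvardin} N.~Farvardin and J.~W. Modestino, ``Optimum quantizer performance for a class of non-Gaussian memoryless sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~30, no.~3, pp. 485--497, 1984.
\bibitem{GrayNeuhoff} R.~M. Gray and D.~L. Neuhoff, ``Quantization,'' \emph{IEEE Trans. Inf. Theory}, vol.~44, no.~6, pp. 2325--2383, 1998.
\bibitem{Derpich} M.~S. Derpich and J.~{\O}stergaard, ``Improved upper bounds to the causal quadratic rate-distortion function for Gaussian stationary sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~5, pp. 3131--3152, 2012.
\bibitem{ZamirFeder92} R.~Zamir and M.~Feder, ``On universal quantization by randomized uniform/lattice quantizers,'' \emph{IEEE Trans. Inf. Theory}, vol.~38, no.~2, pp. 428--436, 1992.
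\bibitem{KontoZamir} I.~Kontoyiannis and R.~Zamir, ``Mismatched codebooks and the role of entropy-coding in lossy data compression,'' arXiv:cs/0511009.
\bibitem{Rioul} O.~Rioul, ``Variations on a theme by Massey,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, no.~5, 2022; arXiv:2102.04200.
\bibitem{Massey} J.~L. Massey, ``On the entropy of integer-valued random variables,'' in \emph{Proc. Beijing Int. Workshop Inf. Theory}, 1988.
\bibitem{Chou} P.~A. Chou, T.~Lookabaugh, and R.~M. Gray, ``Entropy-constrained vector quantization,'' \emph{IEEE Trans. Acoust., Speech, Signal Process.}, vol.~37, no.~1, pp. 31--42, 1989.
\bibitem{Csiszar} I.~Csisz\'ar, ``On an extremum problem of information theory,'' \emph{Studia Sci. Math. Hungar.}, vol.~9, pp. 57--71, 1974.
\bibitem{GyorgyLinder} A.~Gy\"orgy and T.~Linder, ``On the structure of optimal entropy-constrained scalar quantizers,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, no.~2, pp. 416--427, 2002.
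\bibitem{NeuhoffGilbert} D.~L. Neuhoff and R.~K. Gilbert, ``Causal source codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~28, no.~5, pp. 701--713, 1982.
\end{thebibliography}

\end{document}
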